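\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\prt}{\partial}
\newcommand{\sgm}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\la\!\la #1\ra\!\ra}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large{\bf Accuracy of the Stochastic Semiclassical Approximation
for Atoms in Lossy Resonators}}

\vskip 8mm

{\large{\bf Abstract}}
\end{center}

The purpose of this paper is to find for how long classical equations with
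Gaussian noise, on which Yukalov's scale separation approach rests, describe
the quantum interaction of radiation with matter. The system considered
consists of $N$ atoms coupled, with comparable strengths, to damped resonator
modes. The frequencies and driving fields are arbitrary. It is proved that the
probability law of the whole radiated signal is reproduced with an error
$O(\tau^{3/2}N^{-1/2})$, where $\tau\geq1$ is the duration in units of the
collective radiation time. Neither stability of the motion nor permutation
symmetry is assumed. The approximation therefore holds for $\tau\ll N^{1/3}$,
whereas the known general mean--field bounds end at $\tau\sim\ln N$. An example
shows that the order of the error is optimal, and that at $\tau\sim N^{1/3}$
every classical model of the atoms can fail. The results are applied to atomic
correlations and to spin superradiance with relaxation and pumping.

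\vskip 1cm

\section{Introduction}

Collective radiation often starts from quantum fluctuations, which the usual
semiclassical decoupling discards. The scale separation approach of Yukalov [1]
therefore begins by adding Gaussian random variables to the semiclassical
equations. The solutions are then divided into fast and slow ones and expanded
about guiding centers. In Ref. [1] the first of these steps is postulated, and
its error is not estimated. Related prescriptions are used in the theory of
superfluorescence [2], in stochastic mean--field theory [3], and in truncated
Wigner methods [4--6].

What is known about their accuracy may be summarized as follows. Deterministic
mean--field equations are exact for $N\to\infty$ at fixed time [7,8]. The
general bounds on their mean square error have the form $e^{Ct}/N$ [8]. These
lose their content at $t\sim\ln N$, which is the time scale of the first
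superradiant burst. The burst has been treated rigorously for the permutation
symmetric Dicke model [9]. For the dissipative truncated Wigner method there
is an estimate of the terms dropped from the equations, restricted to states
of nearly maximal total spin [5,6]. Quantum--classical correspondence up to
times that are powers of $1/\hbar$ has been proved for a fixed number of
continuous degrees of freedom with nondegenerate or subelliptic diffusion
[10,11]. An inhomogeneous ensemble in a resonator is outside that class, since
it has of order $N$ degrees of freedom and only a few sources of noise.
Finally, numerical work indicates that single quantum trajectories are well
described by product states [12] or by spin waves [13].

Here a stochastic semiclassical approximation for atoms in lossy resonators is
given an explicit error bound which contains no exponential factor, and the
order of this bound is shown to be optimal. The physical reason is that the
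field acting on the atoms is the same field that leaves the resonator. The
radiated signal thus determines the motion of each atom up to vacuum noise.
If this motion is taken as the guiding center, all instabilities are absorbed
into it, and what remains is slow.

The approximation and the main theorem are formulated in Section 2, and the
proof is given in Section 3. Optimality is proved in Section 4. Sections 5 and
6 contain the applications.

\section{Stochastic Semiclassical Approximation}

\subsection{Quantum evolution and radiated signal}

Consider $N$ atoms with $D$ levels each, and $M$ modes $a_\al$ with loss rates
$\kappa_\al>0$. Set $\hbar=1$ and
$$
c_{2\al-1}=\sqrt{\kappa_\al/2}\;a_\al\;,\qquad c_{2\al}=-ic_{2\al-1}\;,\qquad
x_\mu=c_\mu+c_\mu^\dagger\qquad(\mu=1,\ldots,2M)\;.
$$
Let $\kappa={\rm diag}(\kappa_1,\kappa_1,\ldots,\kappa_M,\kappa_M)$, let $J$ be
block diagonal with the blocks
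$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and put
$\Omega=\kappa J$. Then $[x_\mu,x_\nu]=i\Omega_{\mu\nu}$ and $c=(x+iJx)/2$.
The statistical operator obeys
\be
\label{master}
\frac{d\rho}{dt}=-i[H,\rho]+\sum_\mu\Big(c_\mu\rho c_\mu^\dagger
-\frac12\{c_\mu^\dagger c_\mu,\rho\}\Big)\;,
\ee
\be
\label{ham}
H=H_f(x,t)+\sum_i h_i(t)+\sum_{i,\mu}x_\mu f_{i\mu}(t)\;.
\ee
Here $H_f$ is a Hermitian polynomial of degree at most two, and $h_i$,
$f_{i\mu}$ are Hermitian matrices acting on atom $i$. All coefficients are
bounded and piecewise continuous on the interval $[0,T]$ considered. This
includes the multimode Dicke and Tavis--Cummings models with inhomogeneous
broadening and arbitrary driving. The initial state is a product of arbitrary
atomic states $\rho_i$ and a Gaussian state of the field.

The single--atom rate $\gm$ and the collective rate $\Gamma$ are any constants
such that, with $\|\cdot\|$ the operator norm,
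\be
\label{rates}
\gm_i(t)\equiv\sum_\mu\|f_{i\mu}(t)\|^2\leq\gm\;,\qquad
\sum_i\gm_i(t)\leq\Gamma\;.
\ee
For couplings of comparable strength one has $\Gamma\sim N\gm$.

The radiated signal is the record $Y(t)\in\mathbb{R}^{2M}$ of ideal heterodyne
detection. Its law is defined in the standard way [14]. For a pure initial
state one solves the It\^o equation
\be
\label{sse}
d\psi=\Big(-iH-\frac12\sum_\mu c_\mu^\dagger c_\mu\Big)\psi\,dt
+\sum_\mu c_\mu\psi\,dY_\mu\;,
\ee
in which $Y$ is a standard Wiener process, with the average $\E_0$. Since $H$
is at most quadratic in $x$, all moments of the photon number stay finite on
$[0,T]$, and $\|\psi\|^2$ is a martingale. The law $P_q$ of the signal has the
density $\|\psi(T)\|^2$ with respect to the Wiener measure, and
$\rho=\E_0|\psi\ra\la\psi|$. Mixed initial states are treated by linearity.

\subsection{Classical equations with Gaussian variables}

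In the approximation, $x$ is a real vector and each atom is represented by a
Hermitian matrix $r_i$. The equations are
\be
\label{atoms}
\frac{dr_i}{dt}=-i\Big[h_i+\sum_\mu x_\mu f_{i\mu}\,,\,r_i\Big]\;,\qquad
r_i(0)=\rho_i+\xi_i\;,\qquad \Phi_\mu=\sum_i\Tr f_{i\mu}r_i\;,
\ee
\be
\label{field}
dx=\Big(\Omega\nabla H_f-\frac{\kappa x}{2}+\Omega\Phi\Big)dt
+\frac{\Omega}{2}\,dB-\frac{\kappa}{2}\,dW\;,\qquad dY=x\,dt+dW\;.
\ee
Here $B$ and $W$ are standard $2M$--dimensional Wiener processes, $Y(0)=0$, and
$x(0)$ is drawn from the initial Wigner function of the field. The $\xi_i$ are
centered Gaussian Hermitian matrices such that, for every Hermitian $A$,
\be
\label{xi}
\E\,(\Tr A\xi_i)^2=\Tr\rho_iA^2-(\Tr\rho_iA)^2\;.
\ee
All these random elements are independent. The prescription (\ref{xi}) is that
of Refs. [3,4]; it takes the place of the variance postulated in Ref. [1].

Denote by $P_{cl}$ the resulting law of $Y$ on $[0,T]$. Let $\dist(P,P')$ be the
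total variation distance, that is, the largest difference between the
probabilities that $P$ and $P'$ assign to the same event.

\medskip
\noindent{\bf Theorem 1.} {\it For every system described above and every
$T>0$,}
\be
\label{main}
\dist(P_q,P_{cl})\leq\big(33+7\sqrt D\,\big)\,\ep\;,\qquad
\ep\equiv\sqrt{\frac{\gm}{\Gamma}}\;\tau\sqrt{1+\tau}\;,\qquad
\tau\equiv\Gamma T\;.
\ee

The bound does not depend on $h_i$ or $H_f$, and it involves $M$ and
$\kappa_\al$ only through the rates (\ref{rates}). It applies equally to
regular, unstable, and chaotic motion. For fixed $D$ and $\Gamma\sim N\gm$, it
is small when $\tau\ll N^{1/3}$.

\section{Separation of Scales by the Radiated Signal}

The proof consists in expanding both problems about the same guiding centers
and showing that the two linearized problems radiate the same signal.

A mixed Gaussian state is a mixture of pure Gaussian states, and the distance
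is convex. Hence the field state may be taken pure. Each $\rho_i$ is purified
to a unit vector $\vp_i\in\mathbb{C}^D\otimes\mathbb{C}^D$, with $h_i$ and
$f_{i\mu}$ acting on the first factor. Put $P_i=|\vp_i\ra\la\vp_i|$ and
$Q_i=1-P_i$. Throughout, $t\leq T$. Note that $\ep^2=\gm T\tau(1+\tau)$.

\subsection{Separation of the motion into fast and slow}

Let each atom be rotated by the {\it observed} field, according to
\be
\label{U}
dU_i=\Big(-ih_i\,dt-i\sum_\mu f_{i\mu}\,dY_\mu
-\frac12\sum_\mu f_{i\mu}^2\,dt\Big)U_i\;,\qquad U_i(0)=1\;.
\ee
The matrices $U_i$ are unitary and depend only on the past of $Y$. The vectors
$U_i\vp_i$ are the guiding centers. Define
$$
g_{i\mu}=U_i^\dagger f_{i\mu}U_i\;,\qquad G_\mu=\sum_i g_{i\mu}\;,\qquad
\bar g_{i\mu}=\la\vp_i|g_{i\mu}|\vp_i\ra\;,\qquad u_{i\mu}=Q_ig_{i\mu}\vp_i\;.
$$
The product $U=\otimes_iU_i$ satisfies Eq. (\ref{U}) with $h_i$ and $f_{i\mu}$
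replaced by their sums over $i$. For $\Psi=U^\dagger\psi$, the It\^o product
rule gives
\be
\label{slow}
d\Psi=K\Psi\,dt+\sum_\mu L_\mu\Psi\,dY_\mu\;,
\ee
$$
L_\mu=c_\mu+iG_\mu\;,\qquad
K=-iH_f-\sum_\mu\Big(iG_\mu c_\mu^\dagger+\frac12c_\mu^\dagger c_\mu
+\frac12G_\mu^2\Big)\;.
$$
The cross term $iG_\mu c_\mu$ has cancelled the part of the interaction
$-iG_\mu(c_\mu+c_\mu^\dagger)$ that absorbs photons. Equation (\ref{slow}) has
the form of a cascaded system [15], in which the atoms feed the resonator. The
transformation is an instance of the known relation between measurement
feedback and Hamiltonian coupling [16].

Let $\Psi'$ solve Eq. (\ref{slow}) with other Hermitian atomic operators
$G'_\mu$, and let $O$ be a fixed atomic operator. In the combination
$K^\dagger O+OK'+\sum_\mu L_\mu^\dagger OL'_\mu$ all terms containing field
operators cancel. Therefore
\be
\label{key}
\frac{d}{dt}\,\E_0\la\Psi|O|\Psi'\ra=\E_0\sum_\mu\la\Psi|\,G_\mu OG'_\mu
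-\tfrac12G_\mu^2O-\tfrac12OG_\mu'^{\,2}\,|\Psi'\ra\;.
\ee
For bounded $O$, the stochastic integral is removed by localization whenever
the right--hand side is integrable and $\|\Psi'\|^2$ is a martingale. Indeed,
$|\la\Psi|O|\Psi'\ra|$ is then dominated by a multiple of the uniformly
integrable martingale $\|\Psi\|^2+\|\Psi'\|^2$.

\subsection{Estimates for the quasi--invariants}

Following the counting method of Pickl [17], introduce the number
$\cN=\sum_iQ_i$ of atoms that have left their guiding centers.

\medskip
\noindent{\bf Lemma.} {\it If $k_i$ acts on the $i$-th factor only and
$\la\vp_i|k_i|\vp_i\ra=0$, then for every vector $\eta$}
\be
\label{lemma}
\Big\|\sum_ik_i\eta\Big\|^2\leq4\Big(\sum_i\|k_i\|^2\Big)\,
\la\eta|\cN+1|\eta\ra\;.
\ee

\noindent{\it Proof.} The Schwarz inequality gives
$\|\sum_ik_iQ_i\eta\|^2\leq\sum_i\|k_i\|^2\,\la\eta|\cN|\eta\ra$. Since
$k_iP_i=Q_ik_iP_i$, for $i\neq j$ one has
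$$
|\la k_iP_i\eta|k_jP_j\eta\ra|=|\la k_iP_iQ_j\eta|k_jP_jQ_i\eta\ra|
\leq\|k_i\|\,\|k_j\|\,\|Q_i\eta\|\,\|Q_j\eta\|\;.
$$
Adding the diagonal terms yields
$\|\sum_ik_iP_i\eta\|^2\leq\sum_i\|k_i\|^2\,\la\eta|\cN+1|\eta\ra$. The two
estimates imply (\ref{lemma}). $\Box$
\medskip

Write $\av{O}=\E_0\la\Psi|O|\Psi\ra$. For $\Psi'=\Psi$, the right--hand side of
Eq. (\ref{key}) is $-\frac12\sum_\mu\av{[G_\mu,[G_\mu,O]]}$. Because
$\|[g_{i\mu},Q_i]\|\leq\|f_{i\mu}\|$, the operator
$\frac12\sum_\mu[G_\mu,[G_\mu,Q_i]]$ has norm at most $\gm_i$. Hence
\be
\label{first}
\av{Q_i}\leq\gm t\;,\qquad\av{\cN}\leq\Gamma t\;.
\ee
Thus $Q_i$ is a quasi--invariant: it changes at the single--atom rate, however
fast the collective motion is. Next,
$$
-\tfrac12[G_\mu,[G_\mu,\cN^2]]=-\tfrac12\{\cN,[G_\mu,[G_\mu,\cN]]\}
+(i[G_\mu,\cN])^2\;.
$$
Applying the Lemma to $k_i=[g_{i\mu},Q_i]$, one finds that $y=\av{\cN^2}$
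satisfies $\dot y\leq2\Gamma\sqrt y+4\Gamma(1+\Gamma t)$. Its maximum on
$[0,T]$ thus obeys $y_{\max}\leq2\tau\sqrt{y_{\max}}+4\tau+2\tau^2$, whence
\be
\label{second}
\av{\cN^2}\leq8\tau(1+\tau)\;.
\ee

\subsection{Expansion of the classical solution about guiding centers}

Let $\zeta_i$ be independent random vectors in $\vp_i^\perp$ whose components
have independent standard normal real and imaginary parts. The formula
$\Tr A\xi_i=\re\la\vp_i|A|\zeta_i\ra$, for Hermitian $A$, realizes
Eq. (\ref{xi}). The collection $\zeta$ of all the $\zeta_i$ is regarded as a
real vector.

Introduce the process $S$ by
\be
\label{S}
dS=2\Phi\,dt+dB\;.
\ee
In Eq. (\ref{field}), $\Phi$ and $B$ occur only in the combination
$\Omega\,dS/2$. Hence $x$, $Y$, and $U_i$ are fixed functionals of the data
$\mathcal{G}_t$ consisting of $x(0)$ and the paths of $W$ and $S$ up to time
$t$. So are the propagators $V_i$ defined by
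\be
\label{V}
\frac{dV_i}{dt}=-i\Big(h_i+\sum_\mu x_\mu f_{i\mu}\Big)V_i\;,\qquad V_i(0)=1\;.
\ee
Since $dY-x\,dt=dW$, the unitary matrices $R_i=U_i^\dagger V_i$ satisfy
\be
\label{R}
dR_i=\sum_\mu\Big(ig_{i\mu}\,dW_\mu-\frac12g_{i\mu}^2\,dt\Big)R_i\;.
\ee
The source in Eq. (\ref{atoms}) and its linearization are
$$
\Phi_\mu=\sum_i\Big(\la\vp_i|R_i^\dagger g_{i\mu}R_i|\vp_i\ra
+\re\la\vp_i|R_i^\dagger g_{i\mu}R_i|\zeta_i\ra\Big)\;,
$$
\be
\label{lin}
\Phi^0_\mu=\sum_i\Big(\bar g_{i\mu}+\re\la u_{i\mu}|\beta_i\ra\Big)\;,\qquad
\beta_i=\zeta_i+2i\sum_\mu\int_0^tu_{i\mu}\,dW_\mu\;.
\ee
Let $P^0$ be the law of $Y$ when $\Phi^0$ replaces $\Phi$ in Eq. (\ref{field}).

Take the reference measure under which $S$ is a Wiener process independent of
$x(0)$, $\zeta$, and $W$. By the Girsanov theorem [18], the model
(\ref{atoms}), (\ref{field}) has the density
\be
\label{gir}
\exp\Big(2\int\Phi\cdot dS-2\int|\Phi|^2dt\Big)
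\ee
with respect to it. The linearized model is constructed by the same formula
with $\Phi^0$. The theorem applies because, at fixed $\zeta$, $\Phi$ is bounded
and $\Phi^0$ has Gaussian tails uniformly on $[0,T]$. The relative entropy of
the two models is $2\int\E|\Phi-\Phi^0|^2dt$, where $\E$ refers to the nonlinear
model. Pinsker's inequality then gives
\be
\label{pinsker}
\dist(P_{cl},P^0)^2\leq\int_0^T\E\,|\Phi-\Phi^0|^2\,dt\;.
\ee

Write $\Phi-\Phi^0=X+C'\zeta$, where the vector $X$ and the real matrix $C'$
depend only on $\mathcal{G}_t$, and put $s_i=\int_0^t\gm_i\,dt'$. To estimate
$X$, define $v_i=(R_i-1)\vp_i$ and
$$
e_i\equiv v_i-i\sum_\mu\int_0^tg_{i\mu}\vp_i\,dW_\mu
=\sum_\mu\int_0^t\Big(ig_{i\mu}v_i\,dW_\mu-\frac12g_{i\mu}^2R_i\vp_i\,dt'\Big)\;.
$$
Unitarity gives $\|v_i\|^2=-2\re\la\vp_i|v_i\ra=-2\re\la\vp_i|e_i\ra$. This
identity and the It\^o isometry imply, in turn,
\be
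\label{ve}
\|v_i\|^2\leq2\|e_i\|\;,\qquad\E\|v_i\|^2\leq s_i\;,\qquad
\big(\E\|e_i\|^2\big)^{1/2}\leq\frac{s_i}{\sqrt2}+\frac{s_i}{2}\;.
\ee
Since
$X_\mu=\sum_i(2\re\la\vp_i|g_{i\mu}|e_i\ra+\la v_i|g_{i\mu}|v_i\ra)$, one has
$|X|\leq4\sqrt\gm\sum_i\|e_i\|$, and so
\be
\label{X}
\E|X|^2\leq25\,\gm\tau^2\;.
\ee

The rows of $C'$ are formed by the vectors
$Q_i(R_i^\dagger g_{i\mu}R_i-g_{i\mu})\vp_i$. With $\|\cdot\|_2$ the
Hilbert--Schmidt norm, it follows that $\|C'\|_2^2\leq4\gm\sum_iy_i$, where
$$
y_i=\|R_i-1\|_2^2=2\re\Tr(1-R_i)
$$
and the trace is over $\mathbb{C}^D$. By Eq. (\ref{R}), the drift of $y_i$ is
at most $D\gm_i$. Its noise coefficients are $-2\re\Tr[ig_{i\mu}(R_i-1)]$, whose
squares sum to at most $4D\gm_iy_i$. Thus $\E y_i\leq Ds_i$ and
$\E y_i^2\leq3D^2s_i^2$, which gives
\be
\label{Cprime}
\big(\E\|C'\|_2^4\big)^{1/2}\leq4\sqrt3\,D\gm\tau\;.
\ee

The matrix $C'$ is correlated with $\zeta$, because the atoms affect the field.
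This correlation can be computed. One has $\Phi=\bar\Phi+C\zeta$, where
$\bar\Phi$ and $C$ depend only on $\mathcal{G}_t$ and $\|C\|_2^2\leq\Gamma$.
By Eq. (\ref{gir}) and the Bayes formula, the law of $\zeta$ given
$\mathcal{G}_t$ is Gaussian. Its covariance $\Lambda^{-1}$ and mean $\hat\zeta$
satisfy $\hat\zeta(0)=0$ and
$$
\Lambda=1+4\int_0^tC^{\sf T}C\,dt'\;,\qquad
d\hat\zeta=2\Lambda^{-1}C^{\sf T}\big[dS-2(\bar\Phi+C\hat\zeta)\,dt\big]\;.
$$
The bracket is the increment of a Wiener process, by the innovation theorem
[18]. Since $\|2\Lambda^{-1}C^{\sf T}\|_2^2\leq4\Gamma$, the It\^o formula gives
$\E|\hat\zeta|^2\leq4\Gamma t$ and $\E|\hat\zeta|^4\leq48\tau^2$. Conditioning on
$\mathcal{G}_t$ and using Eq. (\ref{Cprime}), one gets
$$
\E|C'\zeta|^2\leq\E\Big[\|C'\|_2^2\,(1+|\hat\zeta|^2)\Big]
\leq49\,D\gm\tau(1+\tau)\;.
$$
Together with Eqs. (\ref{pinsker}) and (\ref{X}), this yields
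\be
\label{clerr}
\dist(P_{cl},P^0)\leq\big(5+7\sqrt D\,\big)\,\ep\;.
\ee

\subsection{Quantization of the linearized equations}

Collect $x$ and the real and imaginary parts of the $\beta_i$ into a vector $z$,
and write $x=\Pi z$. The linearized model has the form
$$
dz=(A_0+A_1z)\,dt+\Xi\,dW+\Xi'\,dB\;,\qquad dY=\Pi z\,dt+dW\;,
$$
where $z(0)$ is Gaussian and the coefficients are bounded functionals of the
past of $Y$. For such a system, the law of $z(t)$ given the past of $Y$ is
Gaussian [18, Chaps. 11 and 12]. Its mean $\hat z$ and covariance $\Sigma$ obey
\be
\label{kalman}
\begin{aligned}
d\hat z&=(A_0+A_1\hat z)\,dt+(\Xi+\Sigma\Pi^{\sf T})(dY-\Pi\hat z\,dt)\;,\\
\dot\Sigma&=A_1\Sigma+\Sigma A_1^{\sf T}+\Xi\Xi^{\sf T}+\Xi'\Xi'^{\sf T}
-(\Xi+\Sigma\Pi^{\sf T})(\Xi+\Sigma\Pi^{\sf T})^{\sf T}\;.
\end{aligned}
\ee
The matrix $\Sigma$ is bounded by the solution of the linear equation obtained
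by dropping the last term. Hence $\hat z$ has finite moments of all orders, both
under $P^0$ and under the Wiener measure. Since $Y-\int\Pi\hat z\,dt$ is a Wiener
process under $P^0$, the density of $P^0$ with respect to the Wiener measure is
[18, Chap. 7]
\be
\label{dens}
\exp\Big(\int\Pi\hat z\cdot dY-\frac12\int|\Pi\hat z|^2dt\Big)\;.
\ee
The law $P^0$ itself is in general not Gaussian, since the full nonlinearity of
the problem is retained in $U_i$.

The same law arises from a system of bosons. Identify the space of atom $i$
with the sectors of zero and one particle in the Fock space over
$\vp_i^\perp$, the vector $\vp_i$ being the vacuum. Let $b_i$ be the
annihilation operators and $n_i$ the particle number, and extend $\cN$ as
$\sum_in_i$. Put
\be
\label{G0}
g^0_{i\mu}=\bar g_{i\mu}+b_i^\dagger(u_{i\mu})+b_i(u_{i\mu})\;,\qquad
G^0_\mu=\sum_ig^0_{i\mu}\;.
\ee
Let $\Psi^0$ solve Eq. (\ref{slow}) with $G^0$ in place of $G$ and with the same
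initial vector.

The corresponding operators $K^0$ and $L^0_\mu$ are quadratic and linear,
respectively, in the canonical variables. The equation is therefore solved by
a Gaussian wave function for as long as its covariance remains bounded. That
its moments obey Kalman equations is a known property of linear quantum systems
[19], and the coefficients are checked as follows.

Regard $z$ as an operator, with $\beta_i=2b_i$. Its initial mean and symmetrized
covariance equal the classical ones. Set
$\mathcal{L}O=K^{0\dagger}O+OK^0+\sum_\mu L_\mu^{0\dagger}OL^0_\mu$. The
commutation relations give
$$
\mathcal{L}z=A_0+A_1z\;,\qquad L^0_\mu+L^{0\dagger}_\mu=x_\mu\;,\qquad
[z_a,L^0_\mu]=\Xi_{a\mu}+i\Xi'_{a\mu}\;.
$$
For the field components, the last relation reads
$[x_\nu,c_\mu]=(-\kappa+i\Omega)_{\nu\mu}/2$, in agreement with
Eq. (\ref{field}). For the atomic ones it follows from
$[2b_i,iG^0_\mu]=2iu_{i\mu}$, in agreement with Eq. (\ref{lin}). Averages in the
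normalized state satisfy
$$
d\la O\ra=\la\mathcal{L}O\ra dt+\sum_\mu\big(\la OL^0_\mu+L_\mu^{0\dagger}O\ra
-\la O\ra\la x_\mu\ra\big)\big(dY_\mu-\la x_\mu\ra dt\big)\;.
$$
For $O=z$ this is the first of Eqs. (\ref{kalman}). The second follows from
$$
\mathcal{L}(z_az_b)=(\mathcal{L}z_a)z_b+z_a\mathcal{L}z_b
+\sum_\mu[L_\mu^{0\dagger},z_a][z_b,L_\mu^0]
$$
and the vanishing of the third central moments. In particular, the covariance
is bounded, and $\Psi^0$ exists on $[0,T]$. Moreover,
$d\|\Psi^0\|^2=\|\Psi^0\|^2\,\Pi\hat z\cdot dY$, so that $\|\Psi^0\|^2$ equals the
density (\ref{dens}). Thus $\|\Psi^0\|^2$ is a martingale, and the signal
radiated by the bosons has exactly the law $P^0$.

The bounds on $\cN$ and $\cN^2$ in Eqs. (\ref{first}) and (\ref{second}) hold for
$\Psi^0$ as well. Equation (\ref{key}) applies to these operators because all
moments are finite, and the two estimates used in Section 3.2 become
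$$
-\frac12\sum_\mu[G^0_\mu,[G^0_\mu,\cN]]=\sum_{i,\mu}\|u_{i\mu}\|^2\leq\Gamma\;,
\qquad\sum_\mu(i[G^0_\mu,\cN])^2\leq4\Gamma(\cN+1)\;.
$$

\subsection{Expansion of the quantum state about guiding centers}

Extend $g_{i\mu}$ to the sectors with $n_i\geq2$ as multiplication by
$\bar g_{i\mu}$. This does not change $\Psi$. The notation $Q_i=1-P_i$ and the
Lemma carry over to the larger space.

The symmetric operator $\Delta_{i\mu}=g_{i\mu}-g^0_{i\mu}$ annihilates the vacuum,
so that $\Delta_{i\mu}=Q_i\Delta_{i\mu}Q_i$. Since
$\|g_{i\mu}-\bar g_{i\mu}\|\leq2\|f_{i\mu}\|$, $\|u_{i\mu}\|\leq\|f_{i\mu}\|$, and
$(n_i+1)Q_i\leq2n_i$, one has
$\|\Delta_{i\mu}\eta\|\leq5\|f_{i\mu}\|\,\|n_i^{1/2}\eta\|$. For $i\neq j$ this gives
$$
|\la\Delta_{i\mu}\eta|\Delta_{j\mu}\eta\ra|
=|\la\Delta_{i\mu}Q_j\eta|\Delta_{j\mu}Q_i\eta\ra|
\leq25\,\|f_{i\mu}\|\,\|f_{j\mu}\|\,\la\eta|n_in_j|\eta\ra\;.
$$
The final bound also holds for $i=j$, because $n_i\leq n_i^2$. Therefore
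$\Delta_\mu=G_\mu-G_\mu^0$ satisfies
\be
\label{Delta}
\sum_\mu\|\Delta_\mu\eta\|^2\leq25\,\gm\,\la\eta|\cN^2|\eta\ra\;.
\ee

Next, consider the anti--Hermitian operator
$k=\sum_\mu[G_\mu,G^0_\mu]=\sum_ik_i$, where
$$
k_i=\sum_\mu[\,g_{i\mu}-\bar g_{i\mu}\,,\,g^0_{i\mu}-\bar g_{i\mu}\,]\;.
$$
Both entries of the commutator map $\vp_i$ to $u_{i\mu}$, so that
$\la\vp_i|k_i|\vp_i\ra=0$. On the sectors $n_i\leq1$, where $\Psi$ lies, the norm
of $k_i$ is at most $4(1+\sqrt2)\gm_i\leq10\gm_i$. The Lemma, applied to these
restrictions, and Eq. (\ref{first}) give
\be
\label{k}
\E_0\|k\Psi\|^2\leq400\,\gm\Gamma(1+\tau)\;.
\ee

Now put $\delta^2=\E_0\|\Psi-\Psi^0\|^2=2-2\re\E_0\la\Psi|\Psi^0\ra$ and use
Eq. (\ref{key}) with $O=1$. The operator on its right--hand side is
$(k-\sum_\mu\Delta_\mu^2)/2$. As $\re\la k\Psi|\Psi\ra=0$,
\begin{align*}
\frac{d\delta^2}{dt}&=\re\E_0\Big(\sum_\mu\la\Delta_\mu\Psi|\Delta_\mu\Psi^0\ra
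+\la k\Psi|\Psi^0-\Psi\ra\Big)\\
&\leq200\,\gm\tau(1+\tau)+20\sqrt{\gm\Gamma(1+\tau)}\;\delta\;,
\end{align*}
by Eqs. (\ref{second}), (\ref{Delta}), and (\ref{k}). Integration gives
$\delta_{\max}^2\leq200\ep^2+20\ep\,\delta_{\max}$, whence
$\delta_{\max}\leq28\ep$. Consequently,
\be
\label{qerr}
\dist(P_q,P^0)=\frac12\,\E_0\Big|\|\Psi(T)\|^2-\|\Psi^0(T)\|^2\Big|
\leq\delta(T)\leq28\,\ep\;.
\ee
Adding Eqs. (\ref{clerr}) and (\ref{qerr}) proves Theorem 1. $\Box$

\section{Breakdown of the Classical Description}

Take one mode with $\kappa_1=1$, initially in the vacuum, and $N$ two--level
atoms, initially in the state with $\sgm^x=1$. Let $H_f=h_i=f_{i2}=0$. On three
successive intervals of length $\theta\geq1$, let $\sqrt N f_{i1}$ equal
$\sgm_i^z$, $\sgm_i^x$, and $\sgm_i^z$. This is equivalent to a constant
coupling interrupted by two $\pi/2$ pulses. Here $\gm=1/N$, $\Gamma=1$, and
$T=3\theta$, so that $\ep$ is of the same order as
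$$
s\equiv\theta^{3/2}N^{-1/2}\;.
$$

The atoms feel only $x_1$, which is a stationary Gaussian process with the
covariance $\frac12e^{-|t-t'|/2}$. It is independent of $x_2(0)$, $B_1$, and
$W_2$. Call a {\it classical model of the atoms} any model in which
Eq. (\ref{field}) holds with an integrable source $\Phi_1$ independent of these
three quantities. This allows any initial distribution of the atomic variables,
any equations of motion driven by $x_1$, and any additional independent noise.

\medskip
\noindent{\bf Theorem 2.} {\it (a) There are constants $c,s_0>0$ such that
$\dist(P_q,P_{cl})\geq cs$ whenever $\theta\geq1$ and $s\leq s_0$.

(b) Let $N\to\infty$ with $s>0$ fixed, so that $\tau$ is proportional to
$N^{1/3}$. Then, for every sequence of classical models of the atoms, the
distance between their signal law and $P_q$ has a positive lower limit.}
\medskip

The proof finds a cubic phase in a characteristic function. A phase of this
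type underlies the counterexample of Ref. [20] for a particle in a cubic
potential. Part (b) is an instance of negative full counting statistics [21].

\medskip
\noindent{\it Proof.} Fix a smooth function $w$ on $[0,1]$ that vanishes at
both ends and has unit integral. For real $k$ and $q$, put
$(\lambda_1,\lambda_2,\lambda_3)=\sqrt\theta\,(-q,k,q)$. On the $j$-th interval
define $\ell(t)=\lambda_j\,w(t/\theta-j+1)/\theta$, and let $p=\dot\ell-\ell/2$.
For any signal law set
$$
\chi(k,q)=\exp\Big(\frac12\int p^2dt\Big)\;\E\exp\Big(i\int p\,dY_2\Big)\;.
$$
The integral $\int p^2dt=(k^2+2q^2)\int_0^1(w^2/4+w'^2/\theta^2)$ is bounded
for $\theta\geq1$. Hence, at fixed $k$ and $q$, the values of $\chi$ for two laws
differ by at most a constant times the distance between these laws.

In a classical model, Eq. (\ref{field}) and integration by parts give
$$
\int p\,dY_2=\int\ell\,\Phi_1\,dt+\frac12\int\ell\,dB_1+\int\dot\ell\,dW_2\;.
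$$
The last two terms are independent of the first, and their sum has the variance
$\int p^2dt$. Therefore
\be
\label{chicl}
\chi(k,q)=\E\exp\Big(i\int\ell\,\Phi_1\,dt\Big)\;.
\ee
Since $\ell$ is linear in $(k,q)$, this is the characteristic function of a
probability distribution on the plane.

In the quantum problem, the operator
$\varrho=\E_0[\exp(i\int_0^tp\,dY_2)\,|\psi\ra\la\psi|]$ obeys Eq. (\ref{master})
with the added terms $ip(c_2\varrho+\varrho c_2^\dagger)-p^2\varrho/2$. With
$F=\sum_if_{i1}$, its Wigner transform $\cW$ in the field variables satisfies
$$
\prt_t\cW=\tfrac12\nabla\cdot(x\cW)+\tfrac14\nabla^2\cW-ix_1[F,\cW]
+\tfrac12\{F,\prt_2\cW\}+ip\big(x_2+\tfrac12\prt_2\big)\cW-\tfrac12p^2\cW\;.
$$
For $\hat\cW=\int e^{-i\ell x_2}\cW\,dx_2$, the terms proportional to $x_2$
cancel by the choice of $p$, leaving
$$
\prt_t\hat\cW=\tfrac12\prt_1(x_1\hat\cW)+\tfrac14\prt_1^2\hat\cW
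-ix_1[F,\hat\cW]+\tfrac{i}{2}\ell\{F,\hat\cW\}
-\tfrac12(p^2+\ell\dot\ell)\hat\cW\;.
$$
The Feynman--Kac formula solves this equation as an average over the paths of
$x_1$. For a given path, the evolution factorizes over the atoms. Let
$y_j=\theta^{-1/2}\int x_1dt$, integrated over the $j$-th interval, and put
$$
\nu=\sqrt{\theta/N}\;,\qquad a=\nu q\;,\qquad a'=\nu k\;,\qquad b_j=2\nu y_j\;.
$$
Since $\int\ell\dot\ell\,dt=0$, the quantum value of $\chi$ is $\E Z^N$, where
$Z$ is the average, in the state $\sgm^x=1$, of
$$
e^{i(b_1-a)\sgm^z/2}\,e^{i(a'+b_2)\sgm^x/2}\,e^{ia\sgm^z}\,
e^{i(a'-b_2)\sgm^x/2}\,e^{-i(a+b_1)\sgm^z/2}\;.
$$
Multiplication of the Pauli matrices gives
$$
Z=\cos^2a\cos a'+\sin^2a\cos b_2
+i(\cos b_1\cos a\sin a'+\sin b_1\sin b_2\sin a)\;.
$$

In the model (\ref{atoms}), each Bloch vector starts as $(1,\xi^y,\xi^z)$ with
independent standard normal $\xi^y$ and $\xi^z$. It turns through $b_1$ about the
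$z$ axis and then through $b_2$ about the $x$ axis, and the coupled component is
constant within each interval. So Eq. (\ref{chicl}) equals $\E Z_{cl}^N$, where
$Z_{cl}=\exp[iv_x-(v_y^2+v_z^2)/2]$ and
$$
v=\big(a'\cos b_1+a\sin b_1\sin b_2\,,\;
a\cos b_1\sin b_2-a'\sin b_1\,,\;a\cos b_2-a\big)\;.
$$

With $\Theta=4qy_1y_2-2ky_1^2$, Taylor's formula yields
$$
Z=e^{i\nu k+i\nu^3(\Theta-kq^2/2)}+O(\nu^4)\;,\qquad
Z_{cl}=e^{i\nu k+i\nu^3\Theta}+O(\nu^4)\;.
$$
For $\nu\leq1$, the remainders are bounded by $\nu^4$ times a polynomial in
$|y_1|$ and $|y_2|$. These variables are centered Gaussians of variance at most
$2$. The numbers $Z$, $Z_{cl}$, and the two exponentials have modulus at most
one, so that taking the $N$-th power multiplies the error by at most $N$. Since
$N\nu^3=s$,
\be
\label{chis}
\begin{aligned}
e^{-iN\nu k}\,\E Z^N&=e^{-iskq^2/2}\,\E e^{is\Theta}+O(s\nu)\;,\\
e^{-iN\nu k}\,\E Z_{cl}^N&=\E e^{is\Theta}+O(s\nu)\;.
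\end{aligned}
\ee
Take $k=q=1$ and note that $\nu=s/\theta\leq s$. The two expressions then differ
in modulus by $s/2+O(s^2)$, which proves (a).

At fixed $s$ and $N\to\infty$, one has $\theta\to\infty$ and $\nu\to0$. The
variables $y_1$ and $y_2$ become independent, with variance $2$. The first
expression in Eq. (\ref{chis}) therefore tends to
$$
\phi(k,q)=e^{-iskq^2/2}\,\big(1+8isk+64s^2q^2\big)^{-1/2}\;.
$$
Suppose that the distance in (b) tends to zero along a subsequence. By
Eq. (\ref{chicl}) and L\'evy's continuity theorem, $\phi$ is then a
characteristic function. The variable conjugate to $q$ has the second moment
$-\prt_q^2\phi(0,0)=64s^2$, and this must bound $|\prt_q^2\phi(k,0)|$ for all $k$.
But
$$
\prt_q^2\phi(k,0)=-isk\,(1+8isk)^{-1/2}-64s^2(1+8isk)^{-3/2}
$$
is unbounded in $k$. This contradiction proves (b). $\Box$
\medskip

Theorem 2 concerns the class (\ref{ham}) as a whole. A particular system may
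remain classical for a longer time.

\section{Factorization of Atomic Correlations}

Let $A$ be a Hermitian operator with $\|A\|\leq1$ acting on a set $I$ of $m$
atoms. Denote by $\la A\ra_Y$ its average at time $T$ conditioned on the signal,
and by
$$
A[Y]=\Tr\Big(A\bigotimes_{i\in I}U_i\rho_iU_i^\dagger\Big)
$$
its value at the guiding centers. If a state has weight $1-\eta$ on a unit
vector, its trace--norm distance from the projector on that vector is at most
$2\sqrt\eta$. Since $1-\prod_{i\in I}P_i\leq\sum_{i\in I}Q_i$,
Eq. (\ref{first}) gives
\be
\label{fact}
\int\big|\la A\ra_Y-A[Y]\big|^2\,dP_q\leq4m\gm T\;.
\ee
Hence, conditioned on the signal, few--atom correlations factorize as long as
$\tau\ll N$. For the models (\ref{ham}), this proves a factorization of the kind
found numerically for other reservoirs in Ref. [12].

By Eq. (\ref{ve}), replacing $U_i$ by $V_i$ in the classical problem changes
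$A[Y]$ by at most $2\sqrt{m\gm T}$ on average. Combining this with
Eq. (\ref{fact}) and Theorem 1, one obtains
\be
\label{obs}
\Big|\Tr A\rho(T)-\E\Tr\Big(A\bigotimes_{i\in I}V_i\rho_iV_i^\dagger\Big)\Big|
\leq2\big(33+7\sqrt D\,\big)\ep+4\sqrt{m\gm T}\;.
\ee
This is a statement about the master equation (\ref{master}). It holds whether
or not the radiation is actually detected.

\section{Superradiance of Spins in a Resonator}

The first application in Ref. [1] is a system of spins coupled to a resonant
circuit. For spins one--half, take
$$
H=\omega a^\dagger a+\mathcal{E}(t)(a+a^\dagger)
+\frac12\sum_i\vec\omega_i(t)\cdot\vec\sgm_i
+(a+a^\dagger)\sum_i\lambda_i\sgm_i^x\;,
$$
so that $\gm_i=2\lambda_i^2/\kappa_1$. The electromotive force $\mathcal{E}$ and the
local fields $\vec\omega_i$ may be externally given random functions with
piecewise continuous paths. Indeed, the bound (\ref{main}) is the same for every
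realization, and it survives averaging.

Bloch relaxation with times $T_2\leq T_1$ and an arbitrary stationary
polarization can also be included. Let $\rho_*$ be the stationary one--spin
state, diagonal in $\sgm^z$; an inverted $\rho_*$ describes pumping. Add to
Eq. (\ref{master}) the terms
\be
\label{bloch}
\sum_i\left[\frac{\rho_*^{(i)}\otimes\Tr_i\rho-\rho}{T_1}
+\frac12\Big(\frac1{T_2}-\frac1{T_1}\Big)(\sgm_i^z\rho\,\sgm_i^z-\rho)\right]\;.
\ee
They result from averaging over two kinds of Poisson events: the replacement of
a spin by a fresh one in the state $\rho_*$, and the rotation of a spin through
$\pi$. In Eq. (\ref{atoms}), the same events replace $r_i$ by $\rho_*+\xi$, with
a new Gaussian matrix (\ref{xi}) for the state $\rho_*$, or by
$\sgm^zr_i\sgm^z$.

Fix the times of these events. A rotation multiplies $U_i$ and $V_i$ by the same
matrix and leaves $\Psi$ and $R_i$ unchanged, so that it does not affect the
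proof. A replacement switches off the coupling of one atom and switches on that
of a new one, which preserves the bounds (\ref{rates}). Theorem 1 thus applies
for every choice of the times. Averaging over them shows that, for equal
couplings,
\be
\label{maser}
\dist(P_q,P_{cl})\leq43\;\frac{\tau\sqrt{1+\tau}}{\sqrt N}
\ee
also in the presence of the terms (\ref{bloch}).

For $\tau$ of order $\ln N$, the distribution of any characteristic of the
signal, such as the delay time or the height of a burst, is therefore given by
the classical equations with an error $O(N^{-1/2}\ln^{3/2}N)$. The same bound
covers the long pulse trains that occur under pumping. For instance, at
$N=10^{20}$ and $\tau=10^4$ its right--hand side is below $0.005$.

The scope of these results is set by the requirement that the atoms interact
only through damped modes. Direct dipole forces are covered only inside clusters
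of bounded size, treated as single atoms, or when they are modelled by given
random fields, as in Ref. [1]. Propagation in an extended medium is not covered,
and relaxation with $T_2>T_1$ has not been treated. Any further averaging of
Eqs. (\ref{atoms}) and (\ref{field}) over fast oscillations is a classical
problem, with an error of its own.

To conclude, for atoms in lossy resonators the first step of the scale
separation approach can be carried out with a proved accuracy. Classical
equations with Gaussian noise reproduce the statistics of the radiated signal
up to $N^{1/3}$ collective times, regardless of instabilities, and this time
scale cannot be improved in general.

\end{document}
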